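# Hierarchy of Bunches in the Charging Spectrum of a Wigner Crystal Island

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charging of a large crystalline island in a parabolic well is analyzed in the hard-disk lattice model of Koulakov and Shklovskii. Keeping the six main families of crystalline rows, they found that the center of the well hops among three symmetric points a few times per period, each hop admitting $\sim N^{1/4}$ electrons. Here all families of rows are kept and the center is free. We prove that the limiting charging curve then has steps on all scales: the mean number per period of steps exceeding $sN^{1/4}$ electrons is $s^{-2+o(1)}$ as $s\to0$. The center makes on average at least $\delta^{-1+o(1)}$ hops longer than $\delta$ per period, and it occupies a symmetric point for a vanishing fraction of gate voltages. At temperatures that are a small multiple of $N^{1/2}$ charging energies, the same inverse-square lower bound holds for transitions at which the distribution of the electron number is bimodal.

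## I. INTRODUCTION

Single-electron capacitance spectroscopy records the gate voltages at which electrons join a quantum dot. The distance between neighboring peaks is set by the charging energy $E(N+1)-2E(N)+E(N-1)$, where $E(N)$ is the ground state energy. Zhitenev *et al.* [1] found that the peaks periodically merge into bunches.

Polaronic explanations have been proposed for disordered dots [2,3]. For a clean dot with strongly screened repulsion, Koulakov and Shklovskii [4,5] reduced the problem to hard disks on a triangular lattice $\Lambda$ that can slide in the well:

$$E(N)=\min_{c}\ \min_{S\subset\Lambda,\ |S|=N}\ \sum_{x\in S}|x-c|^2 . \tag{1.1}$$

Here $c$ is the center of the well, and the strength of the well is set to one. They predicted oscillations of $E(N)$ with period $\sim N^{1/2}$. In each period the center hops a few times among a lattice site $\mathsf A$, a face center $\mathsf B$, and a bond midpoint $\mathsf C$. Each hop produces a step of $\sim N^{1/4}$ electrons in the charging curve.

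Problem (1.1) is also the lattice version of penny packing [6], for which exact work has concentrated on algorithms and small clusters. For a *fixed* center, the limiting statistics of lattice points in a disk are known [7,8]. We know of no published result on the statistics of the steps when the center is optimized.

Two simplifications enter the theory of Ref. 5. Only the six main families of rows are retained, and the center is restricted to $\mathsf A,\mathsf B,\mathsf C$. Symmetry makes these points stationary, but it need not make them optimal. In this paper we remove both simplifications, and the picture changes qualitatively.

A rough estimate shows why. The neglected rows make the energy a rough function of $c$, with fluctuations $\sim N^{3/4}\delta^{3/2}$ over a distance $\delta$. The competition between centers a distance $\delta$ apart is renewed whenever the radius grows by $\delta$. One therefore expects $1/\delta$ such hops per period, each admitting $k\sim N^{1/4}\delta^{1/2}$ electrons. Eliminating $\delta$ gives

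$$\text{number of steps of at least }k\text{ electrons per period}\ \sim\ N^{1/2}/k^2 . \tag{1.2}$$

The steps of Ref. 5 form the top of this hierarchy. Below we prove the exponent in Eq. (1.2), taking $N\to\infty$ first and then $k/N^{1/4}\to0$.

Section II states the results precisely, and Section III proves the upper bound. Section IV locates the center. Sections V–VII prove the lower bound. Section VIII returns to an island of finite size, and Section IX contains the conclusions. An arithmetic formula is proved in the Appendix.

## II. HARD-DISK ISLAND: THE LIMIT OF LARGE RADIUS

We identify the plane with $\mathbb C$ and take the spacing of the main rows to be $2\pi$. The reciprocal lattice is then $\mathcal O=\mathbb Z[\omega]$, with $\omega=e^{2\pi i/3}$, and $\Lambda=(4\pi i/\sqrt3)\mathcal O$ has density $n=\sqrt3/8\pi^2$. Let $G$ be the group of isometries preserving $\Lambda$, and let $\|c\|$ be the distance from $c$ to $\Lambda$. The letter $C$ and the sign $\lesssim$ refer to absolute constants.

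At chemical potential $\mu=R^2$ we have

$$\min_N[E(N)-\mu N]=-\max_cF(\mu,c),\qquad F(\mu,c)=\sum_{x\in\Lambda}(\mu-|x-c|^2)_+ .$$

Introduce the shell sums

$$b_m(c)=\sum_{Q\in\mathcal O,\ |Q|^2=m}\cos(Q\cdot c),\qquad n_m=b_m(0).$$

The Fourier transform of $(R^2-|x|^2)_+$ is $4\pi R^2J_2(|Q|R)/|Q|^2$. Poisson summation and the asymptotics of $J_2$ give, uniformly in $c$,

$$F=\tfrac12\pi nR^4+\kappa R^{3/2}u(R,c)+O(R^{1/2}),\qquad u=\sum_{m\ge1}\frac{b_m(c)}{m^{5/4}}\cos\Big(\sqrt m\,R-\frac{5\pi}4\Big), \tag{2.1}$$

where $\kappa=4n\sqrt{2\pi}$. The series converges absolutely.

Write $m=k^2r$ with $r$ squarefree, and call $r$ the *class* of the shell and of its vectors. The numbers $\sqrt r$ are rationally independent. Hence, for $R$ uniform in $[T,2T]$ and $T\to\infty$, the phases $\theta_r=\sqrt rR \bmod 2\pi$ become independent and uniform, as in Refs. 7 and 8. Thus $u(R+t,c)$ converges in law, locally uniformly, to

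$$U(t,c)=\sum_m m^{-5/4}b_m(c)\cos(\sqrt m\,t+\psi_m),\qquad \psi_{k^2r}=k\theta_r-\frac{5\pi}4 . \tag{2.2}$$

This field is $G$-invariant in $c$ and stationary in $t$. Different classes are independent, different shells are orthogonal, and each shell has mean zero. Put

$$M(t)=\max_cU(t,c).$$

We show below that $U$ is almost surely continuously differentiable. The one-sided derivatives $M'_+$ and $M'_-$ are then the largest and smallest values of $\partial_tU$ over the maximizers.

The electron number is the $\mu$-derivative of $\max_cF$. Let $\bar N=\pi nR^2$. The limiting charging curve is therefore

$$N-\bar N\simeq\tfrac12\kappa\sqrt R\,M'(t)=\kappa'\bar N^{1/4}M'(t),\qquad \kappa'=3^{3/8}2^{-3/4}\pi^{-5/4}.$$

By Eq. (2.1), this relation holds in law after division by $\bar N^{1/4}$ and averaging over any fixed interval of $t$, however short. As in Ref. 5, a step is a jump of this curve. Let $\nu(s)$ be the mean number of points per unit $t$ at which $M'_+-M'_-\ge s$. One period has length $2\pi$.

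We prove the following for all sufficiently small $s,\delta>0$.

*i) Steps.*

$$s^{-2}e^{-C\sqrt{\ln(1/s)}}\le\nu(s)\le Cs^{-2}\ln^8(1/s). \tag{2.3}$$

*ii) Hops.* Let $c(R)$ be any choice of optimal center of the finite island. For $T>T_0(\delta)$, its $G$-orbit has at least $T\delta^{-1}e^{-C\sqrt{\ln(1/\delta)}}$ discontinuities of size at least $\delta$ in $[T,2T]$.

*iii) Position of the center.* The fraction of $R\in[T,2T]$ for which some optimal center lies within $\delta$ of a point of type $\mathsf A$, $\mathsf B$ or $\mathsf C$ has upper limit at most $Ce^{-\sqrt{\ln(1/\delta)}/C}$ as $T\to\infty$.

*iv) Bimodal transitions.* Give the pair $(S,c)$, with $c$ in a unit cell, the Gibbs weight $\exp[\sum_{x\in S}(\mu-|x-c|^2)/\Theta]$ at temperature $\Theta=2\varepsilon R$. Fix $\beta>0$, then take $\varepsilon$ small enough, and then $T$ large enough. The interval $[T,2T]$ contains at least $Ts^{-2}e^{-C\sqrt{\ln(1/s)}}$ radii, at least $s^2$ apart, with the following property. There is an interval of length $\kappa's\bar N^{1/4}$ such that $N=|S|$ lies on each side of it with probability at least $\frac12-\beta$.

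We use the divisor bounds $n_m\le m^{o(1)}$ and $\sum_{m\le X}n_m^p\lesssim X\ln^{2^p-1}X$ for $p=2,4$. We also use Hoeffding's inequality and the following standard facts [9] about a sum $\Xi$ of independent centered variables with total variance $\sigma^2$. If each summand is bounded *above* by $b$, the inequalities of Bernstein and Bennett give

$$P(\Xi>y)\le e^{-y^2/(2\sigma^2+by)},\qquad P(\Xi>y)\le(e\sigma^2/by)^{y/b}. \tag{2.4}$$

If each summand has modulus at most $b$, the distribution function of $\Xi/\sigma$ is within $Cb/\sigma$ of the normal one (Berry–Esseen).

## III. ROUGHNESS OF THE ENERGY: AN UPPER BOUND

Call $v\in\mathcal O$ *primitive* if no integer greater than one divides it. Each primitive vector labels a family of rows.

By unique factorization, a primitive vector of class $r$ has the form $v_0z^2$ with $|v_0|^2=r$ and $z\in\mathcal O$. Hence

$$\#\{v\text{ primitive of class }r:\ |v|\le X\}\lesssim n_rr^{-1/2}X . \tag{3.1}$$

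Counting all vectors of the class costs another factor $\ln2X$. Let $f_r$ be the part of $U$ in class $r$, and let $\nabla$ act on $(t,c)$. Summing absolute values gives

$$|f_r|\lesssim r^{-5/4+o(1)},\qquad|\nabla f_r|\lesssim r^{-3/4+o(1)} . \tag{3.2}$$

It also shows that the functions $\nabla f_r$ are uniformly Hölder continuous with exponent $1/4$.

Let *band* $i$ consist of the shells $H\le\sqrt m<2H$, where $H=2^i$. Class $r$ contributes at most $CH^{p-3/2}(i+1)n_r/\sqrt r$ to a derivative of order $p\le2$ of this band. Also $\sum_{r\le4H^2}n_r^2/r\lesssim(i+1)^4$.

We apply Hoeffding's inequality on a grid of $O(H^C)$ points, using trivial derivative bounds between them. This bounds the derivative by $YH^{p-3/2}(i+1)^4$ for all $i$, all $c$ and $|t|\le2$, where the random number $Y\ge1$ has all moments finite. Summing over bands and enlarging $Y$, we find that $U$ is continuously differentiable. Moreover, for points $z=(t,c)$ and $z'$ in this region at distance $d\le1$,

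$$|\nabla U|\le Y,\qquad|\nabla U(z)-\nabla U(z')|\le Y\lambda(d),\qquad\lambda(d)=\sqrt d\,\ln^4(e^8/d). \tag{3.3}$$

The function $\lambda$ is increasing and concave.

Let $t'=t+d$. Keeping an optimal center fixed gives

$$M(t')\ge M(t)+dM'_+(t)-Yd\lambda(d),\qquad M(t)\ge M(t')-dM'_-(t')-Yd\lambda(d).$$

Hence $M'_+(t)-M'_-(t')\le2Y\lambda(d)$. If $[0,1]$ contains $k$ jumps of size at least $s$, adding the jumps and the changes between them yields

$$ks\le2Y+2Yk\lambda(1/k).$$

Thus $k\lesssim(Y/s)^2\ln^8(Y/s)$. Taking the mean proves the upper bound in Eq. (2.3).

## IV. POSITION OF THE CENTER

Let $J$ be a large integer. Call $c$ *generic* if $\|qc\|\ge2^{-J/5}$ for all integers $1\le q\le J^{17}$. We show that

$$P\big(\text{some maximizer of }U(0,\cdot)\text{ is not generic}\big)\le Ce^{-\sqrt J/C}. \tag{4.1}$$

A nongeneric maximizer lies within $2^{-J/5}$ of a point $c_1\in\Lambda/q$. There are at most $J^{51}$ such points modulo $\Lambda$. We may discard the event $Y>2^{\sqrt J}$. Equation (3.3) then implies

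$$|\nabla_cU(0,c_1)|\le2^{-J/11},\qquad U(0,c_1)\ge M(0)-2^{-J/4}. \tag{4.2}$$

It suffices to bound the probability of Eq. (4.2) for each fixed $c_1$.

*i) Points other than $\mathsf A,\mathsf B,\mathsf C$.* Put $x_k=\omega^k\cdot c_1\in(2\pi/q)\mathbb Z$, so that $x_0+x_1+x_2=0$. The vector $\nabla b_1=-2\sum\omega^k\sin x_k$ vanishes only if the three sines coincide, which happens only at $\mathsf A,\mathsf B,\mathsf C$. Writing a nonzero difference of sines as a product gives $|\nabla b_1(c_1)|\gtrsim q^{-2}$.

Let $\varpi\equiv1\pmod q$ be a split prime of $\mathcal O$. Its shell consists of the unit multiples of $\varpi$ and $\bar\varpi$. Therefore

$$\nabla b_{|\varpi|^2}(c_1)=2\,\mathrm{Re}\,\varpi\ \nabla b_1(c_1).$$

We use the Siegel–Walfisz theorem for $\mathcal O$ [10]. It states that the number of prime ideals of norm at most $X$ with a generator $\equiv1\pmod q$ is asymptotic to $X/(h_q\ln X)$, uniformly for $q$ up to any fixed power of $\ln X$. Here $h_q\le q^2$ is the ray class number.

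Take $H=2^{J/100}$. There are at least $H^2J^{-C}$ such primes with $H\le|\varpi|\le2H$. All but $O(H^{1.9})$ are split and have $|\mathrm{Re}\,\varpi|\ge H^{0.9}$.

Consider the component of $\nabla_cU(0,c_1)$ along $\nabla b_1(c_1)$. The classes of these primes contribute independent terms of size $O(H^{-4/3})$. Their total variance is at least $H^{2-5+1.8}J^{-C}\ge H^{-4/3}$. Conditioning on the other classes and applying Berry–Esseen, we find that the first inequality in Eq. (4.2) has probability $O(H^{-2/3})$.

*ii) The symmetric points.* The ratio $b_m/n_m$ equals $1$ at $\mathsf A$. It equals $1$ or $-1/2$ at $\mathsf B$, according as $3\mid m$ or not, and $1$ or $-1/3$ at $\mathsf C$, according as $4\mid m$ or not.

Subtract from $U(0,c_1)$ its average over the circle of radius $\delta$ around $c_1$. The result is

$$D_\delta=\sum_m m^{-5/4}\,[1-J_0(\delta\sqrt m)]\,b_m(c_1)\cos\psi_m ,$$

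and the shells with $1\le\delta\sqrt m\le2$ give $\operatorname{Var}D_\delta\gtrsim\delta^3$.

Put $S=2^{\sqrt J}$ and take $\delta=2^{-J/20}S^{-3l}$ for $1\le l\le\sqrt J/60$. Let $D^\circ_\delta$ retain only the classes with $1/S\le\delta\sqrt r\le S$. These variables are independent for different $l$.

The omitted large classes have variance at most $\delta^3S^{-3}J^C$. The omitted small classes contain $O(H/S\delta)$ shells in the band at $H$. By Cauchy–Schwarz, their $\sum n_m^2$ is $\lesssim H^2(HS\delta)^{-1/2}\ln^8(2H)$. Multiplying by $H^{-5}\min(1,\delta^4H^4)$ and summing over bands gives

$$\operatorname{Var}(D_\delta-D_\delta^\circ)\le\delta^3S^{-1/2}J^C .$$

So, outside probability $O(S^{-1/3})$, all the differences $|D_\delta-D^\circ_\delta|$ are below $\delta^{3/2}/J$. Equation (4.2) then forces $D^\circ_\delta\ge-2\delta^{3/2}/J$ for every $l$.

By Eq. (3.2), the summands of $D_\delta^\circ$ are $O(\delta^2)$. Berry–Esseen shows that each of these independent events has probability at most $2/3$. This completes the proof of Eq. (4.1).

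## V. A WAVE THAT SWITCHES THE CENTER

Roughness alone does not imply jumps, since a maximum can also move continuously. We therefore construct a wave that forces a jump. Later we show that the random phases produce this wave often enough.

Say that a $G$-invariant, continuously differentiable function of $(t,c)$ has a *$(\delta,s)$-switch* on a closed interval $I$ if there are open $G$-invariant sets $O_-$ and $O_+$, at distance at least $\delta$, such that:

1. For $t\in I$ all maximizers lie in $O_-\cup O_+$. They lie in $O_-$ at the left end of $I$ and in $O_+$ at the right end.
2. The infimum of the $t$-derivative on $I\times O_+$ exceeds its supremum on $I\times O_-$ by more than $s$.

Since $I$ is connected, at some $t$ both sets contain maximizers. There the slope of the maximum jumps by more than $s$.

We need the following formula, proved in the Appendix. Let $2^{0.9J}\le K\le2^{1.1J}$, and let $c'$ lie within $2^{-J/2}$ of a generic point. Put $\varrho_m=2$ if $3\mid m$ and $\varrho_m=1$ otherwise. For smooth $w$ supported in $[1/2,4]$, uniformly in $c$,

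$$\frac1{K^2}\sum_m\varrho_mw\Big(\frac{\sqrt m}K\Big)b_m(c)b_m(c')=\sum_{g\in\mathcal G}p_g\,\hat w\big(K(c-gc')\big)+O(1/J), \tag{5.1}$$

where

$$\hat w(y)=\frac8{3\sqrt3}\int w(|\xi|)e^{i\xi\cdot y}d^2\xi .$$

The error constant depends on finitely many derivatives of $w$. The set of isometries $\mathcal G\supset G$ and the weights depend only on $J$, and they have these properties:

- $\mathcal G$ consists of at most $J^C$ cosets of the lattice translations.
- $p_g=1$ on $G$, and $0\le p_g\le1/4$ otherwise.
- Distinct $g,g'\in\mathcal G$ of the same orientation satisfy $|gc'-g'c'|\ge2^{-J/4}$.

Since $\hat w$ decays rapidly, the terms with $|c-gc'|\gtrsim2^{-J/2}$ have negligible sum. At most one term of each orientation remains. In particular, within $2^{-J/2-1}$ of a generic point,

$$\sum_{K\le\sqrt m<2K}|\nabla^pb_m|^2\lesssim K^{2+2p},\qquad p=0,1,2. \tag{5.2}$$

For $p=0$ this is Eq. (5.1) at $c=c'$, with $w\ge0$ and $w\ge1$ on $[1,2]$. For $p=1,2$ we use the interior estimate for $(\nabla^2+m)b_m=0$. It bounds $|\nabla^pb_m|^2$ by $CK^{2p}$ times the mean of $b_m^2$ over a disk of radius $1/K$.

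Now fix a smooth $w\ge0$ supported in $(1,2)$, with $\hat w(0)=\sqrt2$. Let $\Psi_\pm(\tau,y)$ be the transform of $w(x)\cos(x\tau\mp\pi/4)$. Then $\Psi_\pm(0,y)=\hat w(y)/\sqrt2$ attains its maximum $1$ only at $y=0$, and $\pm\partial_\tau\Psi_\pm(0,0)>1$.

We can therefore fix positive constants $y_0\le1$, $\gamma\le1/20$ and $\tau_0\le1/2$ such that, for $|\tau|\le\tau_0$,

$$\begin{aligned}\pm\partial_\tau\Psi_\pm(\tau,y)&\ge\tfrac12&&(|y|\le y_0),\\ \Psi_\pm(0,y)&\le1-3\gamma&&(|y|\ge y_0),\\ |\Psi_\pm(\tau,y)-\Psi_\pm(0,y)|&\le\gamma&&(\text{all }y).\end{aligned}$$

Put $\eta=\min(\gamma,\tau_0)/20$. Fix $L\ge8$ so that $|\Psi_\pm|$ and $|\partial_\tau\Psi_\pm|$ are at most $\eta$ for $|y|\ge L/4$ and $|\tau|\le1$.

Let $c_0$ lie within $1/K$ of a generic point. At most one orientation-reversing $g_*\in\mathcal G$ moves $c_0$ by less than $2^{-J/2}$. If it exists, let $\mathbf e$ be a unit normal to its axis, pointing to the side containing $c_0$. Otherwise let $\mathbf e$ be any unit vector. Put

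$$c_-=c_0+L\mathbf e/K,\qquad c_+=c_0+2L\mathbf e/K .$$

The four points $c_\pm,g_*c_\pm$ are at least $L/K$ apart. For shells of class $r>K^{7/4}$ define

$$\alpha_m=\frac{\varrho_m}K\Big(\frac{\sqrt m}K\Big)^{5/2}w\Big(\frac{\sqrt m}K\Big)\sum_\pm e^{\mp i\pi/4}b_m(c_\pm),$$

and set $\alpha_m=0$ otherwise. Then $|\alpha_m|\le K^{-1+o(1)}$, and $\sum|\alpha_m|^2\lesssim1$ by Eq. (5.2). The wave, and its overlap with the random phases, are

$$h(t,c)=K^{3/2}\sum_m\frac{b_m(c)}{m^{5/4}}\,\mathrm{Re}\big(\alpha_me^{i\sqrt m\,t}\big),\qquad\ell=2\,\mathrm{Re}\sum_m\alpha_me^{-i\psi_m}. \tag{5.3}$$

*Switching property. Let $I=[-\tau_0/K,\tau_0/K]$, and let $f$ be $G$-invariant and continuously differentiable. Suppose that on $I$*

$$f\le\eta\ \text{ for all }c,\qquad|f|\le\eta,\quad|\partial_tf|\le\eta K\ \text{ for }|c-c_0|\le3L/K. \tag{5.4}$$

*Then $h+f$ has a $(1/K,K/2)$-switch on $I$, and its maximizers lie within $3L/K$ of $Gc_0$.*

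To prove this, put $\tau=Kt$. The classes $r\le K^{7/4}$ contain only $O(K^{15/8})$ relevant shells, so restoring them changes $h$ and $\partial_\tau h$ by $o(1)$. Equation (5.1) gives

$$h=\sum_\pm\sum_gp_g\Psi_\pm\big(\tau,K(c-gc_\pm)\big)+o(1),$$

together with the corresponding formula for $\partial_\tau h$.

In the disk of radius $L/4K$ around $c_\pm$, the function $h+f$ and its $\tau$-derivative are therefore within $5\eta$ of those of $\Psi_\pm(\tau,K(c-c_\pm))$. Outside the $G$-images of these disks, at most two terms exceed $\eta$, and both have $p_g\le1/4$. There $h+f\le(1+\gamma)/2+6\eta<0.6$.

At $c_\pm$ we have $h+f\ge1-\gamma-5\eta$. In the annuli $y_0\le K|c-c_\pm|\le L/4$ it is at most $1-2\gamma+5\eta$, which is smaller. Hence all maximizers lie in the orbits $O_\pm$ of the open disks of radius $y_0/K$ around $c_\pm$. These sets are at least $(L-2)/K$ apart, and on them $\pm\partial_\tau(h+f)>1/4$.

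At $\tau=\tau_0$, the value at $c_+$ is at least $1+\tau_0/2-5\eta$, while the values on $O_-$ are at most $1-\tau_0/2+5\eta$. So $O_+$ wins. In the same way $O_-$ wins at $\tau=-\tau_0$. This proves the property.

## VI. THE ENERGY NEAR THE OPTIMAL CENTER

The wave must dominate the fluctuations already present at the optimal center. This center depends on all the phases, and the uniform bound (3.3) is too weak for our purpose. We show instead that no generic point has large fluctuations on many scales at once.

Put $W=\lceil\sqrt J\rceil$ and $K_j=2^j$. For $j\ge J$, divide the unit cell into $O(K_j^2)$ congruent rhombi of diameter at most $1/K_j$, each division refining the previous one. To a rhombus with center $c_0$ attach the box $|t|\le1/K_j$, $|c-c_0|\le3L/K_j$. Define

$$X_j(z,z')=K_j^{3/2}\big[U(z)+\nabla U(z)\cdot(z'-z)-U(z')\big],\qquad\Gamma_j=\sup_{z,z'\in\text{box}}X_j\ge0 .$$

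Thus $\Gamma_j$ measures the failure of convexity in the box. By Eq. (3.3), $\Gamma_j\lesssim Yj^4$. If $j\le J+2W$ and the rhombus contains a generic point, let $\ell_j$ be the overlap (5.3) built from $c_0$ and $K_j$.

*We claim that, outside probability $e^{-7J}$, the rhombi containing any generic point satisfy*

$$\sum_{j=J}^{J+2W}(\Gamma_j+|\ell_j|)\lesssim\sqrt{WJ}+Y . \tag{6.1}$$

First we bound the contribution of one class from above. Grouping Eq. (2.2) by families of rows gives

$$f_r=\sum_{v\text{ primitive},\ |v|^2=l^2r}|v|^{-5/2}Z(l\theta_r+|v|t+v\cdot c),\qquad Z(x)=\sum_{k\ge1}\frac{\cos(kx-5\pi/4)}{k^{5/2}} .$$

On $(0,2\pi)$, the function $Z$ is a positive multiple of the Hurwitz function $\zeta(-3/2,x/2\pi)$, the profile found in Ref. 5. So $Z''$ is a positive multiple of $\zeta(1/2,y)=y^{-1/2}+\zeta(1/2,1+y)$, where $y=x/2\pi$. Hence $Z'$ is continuous and $Z''\ge-C$.

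A vector with $|v|\le K_j$ therefore contributes at most $C(K_j|v|)^{-1/2}$ to $X_j$. A longer one contributes at most $CK_j^{1/2}|v|^{-3/2}$. By Eq. (3.1),

$$\text{the contribution of class }r\text{ to }X_j\text{ is at most }Cn_rr^{-1/2}\lesssim r^{-1/3}. \tag{6.2}$$

Next we bound variances. For fixed $z,z'$ in the box, the part of $X_j$ in band $i$ has standard deviation

$$\lesssim2^{3j/2}\,2^{-3i/2}\min(4^{i-j},2^{i-j})=2^{-|i-j|/2}. \tag{6.3}$$

This follows from orthogonality of the shells and Eq. (5.2), with the integral Taylor remainder when $i\le j$. It holds for $|i-J|\le J/10$. For other $i$ the divisor bound gives an extra factor $(i+1)^2$, which is harmless because $2^{-|i-j|/2}$ is then exponentially small.

Now replace each box by a grid of spacing $J^{-20}/K_j$. By Eq. (3.3), this changes $\Gamma_j$ by $O(YJ^{-6})$. Choose a rhombus at level $J+2W$ containing a generic point, a pair of grid points for each $j$, and a sign for each $\ell_j$. There are at most $e^{2J}$ choices.

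For one choice, consider the part of $\sum_j(X_j\pm\ell_j)$ in the classes $r>J^3$. Its variance is $O(W)$, by Eq. (6.3) and $\sum|\alpha_m|^2\lesssim1$. Each class contributes at most $CJ^{-1/2}$. This follows from Eq. (6.2), since a single class contributes only an exponentially small amount to the $\ell_j$. The first inequality in Eq. (2.4) bounds this part by $C\sqrt{WJ}$ outside probability $e^{-10J}$.

The classes $r\le J^3$ have only $O(2^iJ^{3/2})$ shells in band $i$. Their part of each $X_j$ thus has variance at most $2^{-J/2}$. Equation (6.2) and the second inequality in Eq. (2.4) bound it by a constant outside probability $e^{-10J}$. A union bound proves Eq. (6.1).

Let $c^*$ be a measurably chosen maximizer of $U(0,\cdot)$. Let $e_j$ be the mean of $\Gamma_j+|\ell_j|$ for the rhombus containing $c^*$, with $\ell_j$ omitted if $c^*$ is nongeneric or $j>J+2W$. On the exceptional events we use $\Gamma_j\lesssim Yj^4$ and $|\ell_j|\le K_j^2$.

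Equations (4.1) and (6.1) give $\sum_{j=J}^{J+2W}e_j\lesssim WJ^{1/4}$, while $e_j\lesssim j^4$ for larger $j$. Averaging over $J\le j\le J+W$, we find one nonrandom $j$ for which

$$\sum_{i\ge0}2^{-i/2}e_{j+i}\lesssim J^{1/4}. \tag{6.4}$$

From now on $K=K_j$.

We must also exclude competition from distant centers at nearby times. Put

$$d_k(t)=M(t)-\tfrac12\big[M(t+1/K_k)+M(t-1/K_k)\big].$$

Using $c^*$ as a trial center gives $d_k(0)\le\Gamma_kK_k^{-3/2}$. By stationarity $d_k$ has mean zero, so $\mathbb E|d_k(t)|\le2e_kK_k^{-3/2}$ for every $t$.

Let $\bar M$ be the chord of $M$ over $[-1/K,1/K]$. Repeated bisection bounds $\sup|M-\bar M|$ by the sum, over $i\ge0$, of the $2^i$ values of $|d_{j+i}|$ at the midpoints of generation $i$. By Eq. (6.4), the mean of this sum is $O(J^{1/4}K^{-3/2})$.

Take $B=CJ^{1/4}$ with $C$ large. Markov's inequality shows that, with probability at least $1/2$,

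$$c^*\text{ is generic},\qquad\Gamma_j+|\ell_j|\le B,\qquad\sup_{|t|\le1/K}|M-\bar M|\le BK^{-3/2}. \tag{6.5}$$

## VII. FREQUENCY OF SWITCHING: A LOWER BOUND

Fix a rhombus at level $j$ that contains a generic point, and let $c_0$ be its center. Let $\mathcal E$ be the event that Eq. (6.5) holds and $c^*$ lies in this rhombus. On $\mathcal E$ put $f_0=K^{3/2}(U-\bar M)$ and $z_0=(0,c_0)$.

For $|t|\le1/K$ and all $c$ we have $f_0\le B$. For $z,z'$ in the box,

$$f_0(z')\ge f_0(z)+\nabla f_0(z)\cdot(z'-z)-B .$$

Taking $z=(0,c^*)$ gives $f_0(z_0)\ge-2B$. Taking $z=z_0$ and using the symmetry of the box gives $|\nabla f_0(z_0)\cdot(z'-z_0)|\le4B$, and then $f_0\ge-7B$ in the box. Finally, taking $z'-z=(\pm1/2K,0)$ gives $|\partial_tf_0|\le18BK$ on its part $|t|\le1/2K$. Thus $f_0/a$ satisfies Eq. (5.4) with room to spare if

$$a=20B/\eta\lesssim J^{1/4}.$$

We now add the wave by slightly changing the distribution of the phases, in analogy with the Cameron–Martin shift of a Gaussian field. Let $\ell^{(r)}(\theta_r)$ be the part of $\ell$ in class $r$. A class $r>K^{7/4}$ contains $O(K^{1/8})$ relevant shells, so

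$$\sup|\ell^{(r)}|\le K^{-7/8+o(1)},\qquad\sum_r\sup|\ell^{(r)}|\le K^{1+o(1)} .$$

Let $\theta'_r$ have density $1+a\ell^{(r)}$ with respect to the uniform distribution. Couple it to $\theta_r$, independently for different $r$, so that the two differ with probability at most $a\sup|\ell^{(r)}|$. Primes will denote quantities computed from $\theta'$. Since $\mathbb Ee^{i\psi'_m}=a\alpha_m$,

$$\mathbb EU'=aK^{-3/2}h,\qquad\mathbb E\ell'=2a\sum|\alpha_m|^2\lesssim a .$$

On average at most $K^{1+o(1)}$ phases change. By Eq. (3.2), each alters $U$ by at most $K^{-35/16+o(1)}$ and $\partial_tU$ by at most $K^{-21/16+o(1)}$. We apply Bernstein's inequality on a grid of $K^C$ points and use the Hölder continuity of the $\nabla f_r$ between them. Outside probability $K^{-10}$, uniformly for $|t|\le1$ and all $c$,

$$\begin{aligned}|U'-U-aK^{-3/2}h|&\le K^{-27/16+o(1)},\\ |\partial_t(U'-U-aK^{-3/2}h)|&\le K^{-13/16+o(1)},\\ |\ell'-\ell-\mathbb E\ell'|&\le1 .\end{aligned}$$

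The first two errors are $o(K^{-3/2})$ and $o(K^{-1/2})$. When these bounds and $\mathcal E$ hold, we have

$$K^{3/2}(U'-\bar M)/a=h+f$$

with $f$ satisfying Eq. (5.4). Subtracting the chord $\bar M$ changes neither maximizers nor differences of slopes.

Let $\mathcal S$ be the set of phases for which the field has a $(1/K,K^{-1/2})$-switch on $I$, with all maximizers within $3L/K$ of $Gc_0$. We have just shown that $\theta'\in\mathcal S$ on the above event. On the same event, the density of the new distribution at $\theta'$ is

$$\prod_r\big[1+a\ell^{(r)}(\theta'_r)\big]\le e^{a\ell'}\le e^{Ca^2}.$$

Hence, for the original uniform phases,

$$P(\mathcal S)\ge e^{-Ca^2}\big[P(\mathcal E)-K^{-10}\big].$$

Now sum over the $O(K^2)$ rhombi. The probabilities $P(\mathcal E)$ add up to at least $1/2$. Any given phases belong to only $O(1)$ of the sets $\mathcal S$, because $c_0$ must lie within $3L/K$ of the orbit of $c^*$. We conclude that for every large $J$ there is a $K\in[2^J,2^{J+W}]$ with

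$$P_K:=P\big(U\text{ has a }(1/K,K^{-1/2})\text{-switch on }I\big)\ge e^{-C\sqrt J}. \tag{7.1}$$

Given $\delta$, take the largest $J$ with $2^{J+W}\le1/\delta$. Then

$$1/K\ge\delta,\qquad KP_K\ge\delta^{-1}e^{-C\sqrt{\ln(1/\delta)}} . \tag{7.2}$$

Since $I$ has length at most $1/K$, stationarity gives $\nu(K^{-1/2})\ge KP_K$. The choice $\delta=s^2$ proves the lower bound in Eq. (2.3), and with it result (i).

## VIII. THE FINITE ISLAND

*i) Zero temperature.* Condition 1 in the definition of a switch is stable under uniformly small perturbations. After discarding a set of phases of probability less than $P_K/2$, we may assume a common margin of stability.

Equation (2.1) and equidistribution then show that $F((R+t)^2,c)$ satisfies condition 1 for a set of $R\in[T,2T]$ of measure at least $P_KT/2$, once $T$ is large. Each such $R$ is within $1/K$ of a hop of length at least $1/K$. There are therefore $\gtrsim TKP_K$ hops, and Eq. (7.2) gives result (ii).

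A point within $\delta$ of $\mathsf A$, $\mathsf B$ or $\mathsf C$ is nongeneric if $3\delta<2^{-J/5}$. Having a maximizer in a given closed set is a closed condition under uniform convergence. Hence Eq. (4.1) gives result (iii).

*ii) Positive temperature.* Let $\varphi(\xi)=e^\xi/(1+e^\xi)^2$. Summing over $S$ gives the center the weight $e^{F_\Theta/\Theta}$, where

$$F_\Theta=\Theta\sum_x\ln\big(1+e^{(\mu-|x-c|^2)/\Theta}\big)=\int F(\mu+\Theta\xi,c)\varphi(\xi)\,d\xi .$$

At fixed $c$, the mean and variance of $N$ are $\partial_\mu F_\Theta$ and $\Theta\partial_\mu^2F_\Theta$. We move these derivatives onto $\varphi$, set $\Theta=2\varepsilon R$, and insert Eq. (2.1). With $u_\varepsilon(R,c)=\int u(R+\varepsilon\xi,c)\varphi(\xi)d\xi$, this gives, uniformly in $c$ for fixed $\varepsilon$,

$$\begin{aligned}F_\Theta&=\text{(a term independent of }c)+\kappa R^{3/2}[u_\varepsilon+o(1)],\\ \mathbb E(N\mid c)&=\bar N+\tfrac12\kappa\sqrt R\,[\partial_Ru_\varepsilon+o(1)],\\ \operatorname{Var}(N\mid c)&=2\pi n\varepsilon R\,[1+o(1)].\end{aligned} \tag{8.1}$$

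Use Eq. (7.2) with $\delta=4s^2$. By Eq. (3.3) and stationarity, the similarly smoothed field $U_\varepsilon$ and its gradient converge in probability, locally uniformly, to $U$ and its gradient as $\varepsilon\to0$. So for small $\varepsilon$ the field $U_\varepsilon$ has a $(1/K,2s)$-switch with probability greater than $P_K/2$.

For fixed $\varepsilon$, both $U_\varepsilon$ and $\partial_tU_\varepsilon$ depend continuously on the phases. Hence $u_\varepsilon(R+t,c)$ satisfies conditions 1 and 2, with a common margin, for a fraction at least $P_K/4$ of the radii.

Throughout each such switch, the first line of Eq. (8.1) puts all but $o(1)$ of the Gibbs weight on $O_-\cup O_+$. The weight of $O_+$ passes continuously from $o(1)$ to $1-o(1)$, so it equals $1/2$ somewhere.

At that radius, the conditional means of $N$ on $O_+$ and $O_-$ differ by at least $(2s-o(1))\kappa'\bar N^{1/4}$. By Chebyshev's inequality, a deviation from the conditional mean by $\frac13s\kappa'\bar N^{1/4}$ has probability $O(\varepsilon/s^2)$. This gives the required gap when $\varepsilon$ is small. A maximal $1/K$-separated set of these radii has $\gtrsim TKP_K$ elements, which proves result (iv).

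## IX. CONCLUSIONS

In the hard-disk lattice model, the few steps per period predicted in Ref. 5 belong to an infinite hierarchy with an inverse-square cumulative size distribution. The three symmetric positions of the center have total limiting probability zero. Power laws for ground state jumps are familiar in disordered systems, where the jumps are called static avalanches [11]. Here there is no disorder, and the incommensurate spacings of the crystalline rows play its role.

The scope of these results is limited in three ways.

- As in Ref. 5, the disks are assumed to occupy one lattice. The unscreened Coulomb island is not treated.
- The limit $N\to\infty$ precedes $s\to0$, and the constants are not explicit. We have not proved Eq. (1.2) down to $k\sim1$. For small islands the three-branch description may remain a good approximation.
- At zero temperature, the hops are exact discontinuities of the finite island, but the steps in result (i) belong to the limiting charging curve. We have not excluded that such a step splits into several transitions within a vanishing fraction of a period. At the temperatures of result (iv), the electrons are shown to enter in a single bimodal transition.

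## APPENDIX: CORRELATIONS OF THE SHELL SUMS

Here we prove Eq. (5.1). The diagonal case $c=c'$ for the square lattice was studied by Bleher and Dyson [12]. We need a formula uniform in $c$.

Put $D=J^4$. For $0\ne\beta\in\mathcal O$ with $|\beta|\le8D^2$, genericity applied to $q=|\beta|^2$ gives

$$\|\beta c'\|\ge\|qc'\|/|\beta|\ge2^{-J/5}J^{-9}. \tag{A1}$$

The same holds for $\bar c'$.

If $|Q|^2=|Q'|^2=m$, exactly $\varrho_m$ of the two congruences $Q\equiv\pm Q'\pmod{\sqrt{-3}}$ hold. A pair with $Q\equiv Q'$ is uniquely of the form

$$Q=v_1+\omega v_2,\qquad Q'=v_1+\bar\omega v_2,\qquad v_1,v_2\in\mathcal O .$$

Its two norms agree exactly when $v_1$ and $v_2$ are parallel, that is, when their integer coordinates form a matrix of rank one.

A factorization of this matrix into a column and a row amounts to writing $(Q,Q')=(zv,\bar zv)$ with $z,v\in\mathcal O$. The number of factorizations is twice the number of divisors of the greatest common divisor of the entries. Möbius inversion, with Möbius function $\mu_{\rm M}$, turns the left side of Eq. (5.1) into

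$$\frac1{2K^2}\sum_\pm\sum_{d\ge1}\mu_{\rm M}(d)\sum_{z,v\ne0}w\Big(\frac{d|z||v|}K\Big)e^{id[(zv)\cdot c\,\mp\,(\bar zv)\cdot c']} .$$

Insert a smooth partition $\chi(|z|/|v|)+\chi(|v|/|z|)=1$, where $\chi=1$ below $1/2$ and $\chi=0$ above $2$. Exchange $z$ and $v$ in the second part. With $\zeta=dz$, the sum becomes

$$\frac1{2K^2}\sum_{c''=\pm c',\pm\bar c'}\ \sum_{d,z}\mu_{\rm M}(d)\sum_vw\Big(\frac{|\zeta||v|}K\Big)\chi\Big(\frac{|z|}{|v|}\Big)e^{iv\cdot(\bar\zeta c-\zeta c'')} . \tag{A2}$$

Consider first $|\zeta|>D$. There are $O(X^2\ln2X)$ pairs with $|z||v|\le X$, for $X\ge1$. So the terms with $d>J^2$ contribute $O(J\sum_{d>J^2}d^{-2})=O(1/J)$.

For $d\le J^2$, the weight in the $v$-sum is smooth on the scale $V=K/|\zeta|$, and it vanishes unless $V^2\ge K/8d$. Poisson summation bounds this sum by

$$C_pV^2\big(1+V\|\bar\zeta c-\zeta c''\|\big)^{-p}$$

for every $p$. It is negligible unless $\|\bar\zeta c-\zeta c''\|\le2^{-J/3}$. Call such $\zeta$ resonant.

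The resonant points in any square of side $D$ are collinear. Otherwise two of their differences, $\zeta_1$ and $\zeta_2$, would be nonparallel. Eliminating $c$ would give

$$\|(\bar\zeta_1\zeta_2-\bar\zeta_2\zeta_1)c''\|\lesssim D\,2^{-J/3},$$

contrary to Eq. (A1). Each square thus contains $O(D)$ resonant points, and the sum of $|\zeta|^{-2}$ over resonant $D<|\zeta|\le4K$ is $O(J/D)$. Allowing $J^2$ values of $d$, these terms also contribute $O(1/J)$.

For $|\zeta|\le D$ we have $\chi=1$, and the sum over $d$ selects primitive $\zeta$. Poisson summation reduces Eq. (A2) to

$$\frac38\sum_{c''}\ \sum_{\zeta\text{ primitive},\,|\zeta|\le D}\frac1{|\zeta|^2}\sum_{x\in\Lambda}\hat w\Big(K\Big[c-\frac{\zeta c''+x}{\bar\zeta}\Big]\Big)+O(1/J).$$

Let $\mathcal G$ consist of the maps $c'\mapsto(\zeta c''+x)/\bar\zeta$ occurring here. They form at most $J^C$ cosets of the lattice translations.

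The linear part of such a map multiplies $c'$ or $\bar c'$ by $\pm\zeta/\bar\zeta$. For each of the two signs, this multiplier determines the primitive vector $\zeta$ up to sign, and that pair of vectors contributes the weight $3/(4|\zeta|^2)$.

If the multiplier is a unit, the two pairs have norms $1$ and $3$. Their translations run over $\Lambda$ and $\Lambda/\sqrt{-3}$ respectively. This gives $p_g=\frac34+\frac14=1$ on $G$ and $p_g=\frac14$ on the other translates. If the multiplier is not a unit, both norms are at least $7$, and $p_g\le3/14$.

Finally, take distinct $g,g'\in\mathcal G$ of the same orientation, arising from $\zeta_1$ and $\zeta_2$. Then $\bar\zeta_1\bar\zeta_2(gc'-g'c')$ equals $\beta c'+x$ or $\beta\bar c'+x$, with $\beta\in\mathcal O$, $|\beta|\le2D^2$ and $x\in\Lambda$. If $\beta=0$, then $x\ne0$. Otherwise Eq. (A1) applies. In both cases $|gc'-g'c'|\ge2^{-J/4}$. This proves Eq. (5.1) and the stated properties of $\mathcal G$.
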